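# Constrained Yao and θ-Graphs with at Least Four Cones Are Spanners, Except for θ₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Yao graphs and θ-graphs in the presence of line segment constraints that edges may not cross. Without constraints, both graphs are spanners exactly when they use at least four cones. With constraints, the graphs $\theta_4$, $\theta_5$, $Y_4$ and $Y_6$ have remained unresolved. We settle all four. The constrained $\theta_5$-, $Y_4$- and $Y_6$-graphs are spanners of the visibility graph. The constrained $\theta_4$-graph is not: its spanning ratio on $n$ vertices can be $\Omega(\log n/\log\log n)$, although it is at most 17 without constraints.

## 1 Introduction

In a geometric graph $G$, the vertices are points in the plane and each edge is a segment weighted by its Euclidean length. We write $\delta(p,q)$ for the length of a shortest path from $p$ to $q$ in $G$. If $G$ is a subgraph of $H$ and its distances exceed those of $H$ by a factor of at most $t$, then $G$ is a *$t$-spanner* of $H$. The least such $t$ is its *spanning ratio*.

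Two of the oldest constructions divide the plane around every vertex into $k$ equal cones and join the vertex to the nearest vertex in each cone. The Yao graph $Y_k$ [15] uses Euclidean distance, and the θ-graph $\theta_k$ [10, 13] uses distance along the bisector of the cone. A short induction shows that both are spanners of the complete graph for $k\ge7$, and neither is a spanner for $k\le3$ [12]. The remaining graphs were shown to be spanners one by one: $Y_4$ in [3], $Y_5$ in [2], $Y_6$ in [11], $\theta_5$ in [8] and $\theta_4$ in [1]. Later work gave upper bounds of 5.8 for $Y_6$ [2], 5.70 for $\theta_5$ [7] and 17 for $\theta_4$ [4].

In the constrained setting we are given a vertex set $P$ and a set $S$ of non-crossing segments between vertices, called *constraints*. The graph to be spanned is the *visibility graph* $\mathit{Vis}(P,S)$, whose edges are the segments between vertices that cross no constraint. Clarkson [10] used cones to build spanners in this setting. Bose et al. [6] proved that the constrained $\theta_6$-graph is a 2-spanner. Bose and van Renssen [9] proved that constrained $\theta_k$-graphs are spanners for $k\ge6$, and that constrained $Y_k$-graphs are spanners for $k=5$ and $k\ge7$. Lee and van Renssen [14] treated a common generalization with sufficiently many cones. To our knowledge, the cases $\theta_4$, $\theta_5$, $Y_4$ and $Y_6$ have stayed open.

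In this paper, we resolve these four cases. Together with the results above, this gives a complete classification.

**Theorem 1.** *The constrained $Y_k$-graph has bounded spanning ratio if and only if $k\ge4$. The constrained $\theta_k$-graph has bounded spanning ratio if and only if $k\ge5$.*

In particular, a spanner construction can fail once constraints are introduced. The difficulty is that after following an edge, we may no longer see the destination. We must then follow a convex chain around the constraints, and in all four graphs this detour can cancel the progress made by the edge.

Our main tool comes from the work of Bose, De Carufel and van Renssen [5] on constrained generalized Delaunay graphs. They split a visible pair until a region next to it has no visible vertices. They then prove a stronger bound for such *half-empty* pairs, using the fact that the edges of a convex chain inherit the empty region. In Section 3 we choose a norm in which splitting costs nothing, so that an empty region keeps the chain away from its worst position. In Section 4 we let the inherited empty region grow and charge edges to its growth. We do not compute the resulting constants. Section 5 gives the lower bound for $\theta_4$.

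## 2 Preliminaries

Two points *see* each other if the segment between them does not properly cross a constraint. The constraints incident to a vertex $p$ divide its cones into *subcones*. As in [9], the other endpoint of such a constraint belongs to both adjacent subcones. The *neighbor* of $p$ in a subcone is the nearest vertex of that subcone that $p$ sees. For θ-graphs, distance is measured along the bisector of the original cone. The constrained graph has an undirected edge from every vertex to each of its neighbors.

We make the usual general position assumptions. No three vertices are collinear, no two are equally far from a third, and no two lie on a line parallel to a cone boundary or perpendicular to a bisector. For upper bounds it suffices to consider pairs of vertices that see each other.

A closed region is *clear for $pq$* if it contains no vertex, other than $p$ and $q$, that sees an interior point of $pq$. We write $|pq|$ for Euclidean length.

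### 2.1 Auxiliary Lemmas

The first lemma is the convex chain lemma of [6].

**Lemma 2.** *Let $uvw$ be a triangle in which $u$ and $v$ are vertices that see the point $w$. Suppose that no constraint containing $w$ enters its interior. Then the triangle contains a convex chain of visibility edges from $u$ to $v$, such that the polygon bounded by the chain, $uw$ and $wv$ has no vertex and no part of a constraint in its interior. Every vertex of the chain sees $w$.*

*Proof.* Let $H$ be the convex hull of the vertices other than $w$ in the triangle. If a constraint enters the triangle, its part in the triangle ends at vertices or on $uv$, so this part lies in $H$. The part of the boundary of $H$ facing $w$ is therefore the required chain. ∎

We call this the chain from $u$ to $v$ with *apex* $w$. The condition at $w$ always holds when $w$ is an interior point of a visibility edge ending at $u$ or $v$. The next lemma combines two lemmas of [5].

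**Lemma 3.** *Let $p$ see $q$, and let a third vertex $x$ see an interior point of $pq$. Then triangle $pxq$ contains a vertex $y\ne p,q$ that sees both $p$ and $q$, such that triangle $pyq$ has no vertex in its interior.*

*Proof.* Take the chain from $p$ to $x$ whose apex is the point of $pq$ seen by $x$, and let $x'$ follow $p$ on it. No constraint at $p$ enters the angle $x'pq$. Let $y$ precede $q$ on the chain from $x'$ to $q$ with apex $p$. ∎

**Lemma 4.** *Let $p$ see $q$, let $u\ne q$ be the neighbor of $p$ in a subcone $\Gamma$, and suppose that no constraint at $p$ enters the angle $upq$. Let $u^*$ be a point of this angle such that the angle $upu^*$ lies in $\Gamma$, $u^*$ is as far from $p$ as $u$ in the distance defining the graph, and triangle $pu^*q$ is clear for $pq$.*

*Then the chain from $u$ to $q$ with apex $p$ lies in triangle $uu^*q$. Hence the directions of its edges lie between those of $uu^*$ and $u^*q$, and in every norm its length is at most $\|uu^*\|+\|u^*q\|$.*

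*Proof.* An inner vertex of the chain sees $p$, so it is not in triangle $puu^*$, by the choice of $u$. It also sees the points of $pq$ close to $p$, so it is not in triangle $pu^*q$. The rest of triangle $puq$ lies in $uu^*q$. The last assertions hold for any convex chain from $u$ to $q$ in that triangle. ∎

If $q\in\Gamma$, we call the edge $pu$ a *step from $p$ towards $q$*, and we call the chain from $u$ to $q$ *its chain*. In this case the point $u'$ of $pq$ that is as far from $p$ as $u$ is always a valid choice for $u^*$. Note that $u$, like the inner vertices of the chain, sees an interior point of $pq$.

## 3 The Constrained θ₅- and Y₆-Graphs Have Constant Spanning Ratio

The *critical directions* of $Y_6$ are the six directions of the cone boundaries. Those of $\theta_5$ are the ten directions at $18^\circ$ from a bisector. Let $\|pq\|$ be the largest projection of $q-p$ onto a critical direction. This is a norm, and $\|pq\|=|pq|\cos\varphi$, where $\varphi$ is the angle between $pq$ and the nearest critical direction. We have $\varphi\le\omega$, where $\omega=30^\circ$ for $Y_6$ and $\omega=18^\circ$ for $\theta_5$.

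Given a visible pair $p,q$, we take this nearest direction as the $x$-axis, put $p$ at the origin, and scale so that $\|pq\|=1$. Let $I$ be the parallelogram with diagonal $pq$ whose sides have directions $\pm\omega$. Every $y\in I$ satisfies $\|py\|+\|yq\|=1$.

Let $\eta>0$ be a small constant. In this section, $o(1)$ denotes a quantity bounded by a function of $\eta$ alone that tends to $0$ with $\eta$. *Near* means within distance $o(1)$. We first show that only one configuration resists a direct induction. The choice of the better endpoint for an odd number of cones follows [2, 8].

**Lemma 5.** *Suppose that $pq$ is not an edge and that $I$ is clear for $pq$. Let $pu$ and $qv$ be steps from each endpoint towards the other. Suppose that their chains have length greater than $1-\eta|pu|$ and $1-\eta|qv|$, respectively, in the norm $\|\cdot\|$. Then $q$ is near $Q=(1,0)$ and, up to reflection in the $x$-axis, the following holds.*

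- *For $Y_6$, $q$ lies in the cone $[0^\circ,60^\circ]$ of $p$, and $u$ is near $U=(1/2,\sqrt3/2)$.*
- *For $\theta_5$, $u$ is near $2\sin36^\circ\cdot(\cos54^\circ,\sin54^\circ)$, and $v$ is near the mirror image of this point in the line $x=1/2$.*

*Proof.* Lemma 4 with $u^*=u'$ gives
$$|uu'|\ge\|uu'\|>|pu'|\cos\varphi-\eta|pu|=(\cos\varphi-o(1))\,|pu'|,\tag{1}$$
and the same holds at $q$.

For $Y_6$, the angle $upq$ is at most $60^\circ-\varphi$, so $|uu'|/|pu'|\le2\sin(30^\circ-\varphi/2)$. For $\theta_5$, the segment $pq$ makes an angle of $18^\circ-\varphi$ with the bisector at one endpoint, say $p$. By the law of sines,
$$|uu'|/|pu'|\le\sin(54^\circ-\varphi)/\sin54^\circ=\cos\varphi-\cot54^\circ\sin\varphi.$$
Both bounds are strictly less than $\cos\varphi$ for $0<\varphi\le\omega$. Hence (1) forces $\varphi=o(1)$.

Now, at either endpoint, (1) forces the step to be within angle $o(1)$ of the cone boundary farther from $pq$. Thus $|uu'|=(1+o(1))|pu'|$, and the angle $pu'u$ is $60^\circ+o(1)$ for $Y_6$ and $72^\circ+o(1)$ for $\theta_5$.

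Let $\lambda=|u'q|$. The sides of $I$ make angles $\omega\pm o(1)$ with $pq$. So for an absolute constant $c>0$, the point $u^*$ of $u'u$ with $|u'u^*|=c\lambda|pu'|$ lies in $I$. Moving from $u'$ to $u^*$ reduces the distance to $u$ by $|u'u^*|$, and reduces the $x$-coordinate by at most $(1/2+o(1))|u'u^*|$. By Lemma 4, the chain has length at most
$$\|uu^*\|+1-\|pu^*\|\le1-(c\lambda/2-o(1))\,|pu'|.$$
Therefore $\lambda=o(1)$, which determines the position of $u$. The same argument applies at $q$. For $\theta_5$, if the cone of $p$ is $[-18^\circ,54^\circ]$, then that of $q$ is $[126^\circ,198^\circ]$, which gives the stated position of $v$. ∎

### 3.1 Spanning Ratio

**Theorem 6.** *The constrained $\theta_5$- and $Y_6$-graphs are $O(1)$-spanners of $\mathit{Vis}(P,S)$.*

*Proof.* Take $\eta$ sufficiently small and let $t=1/\eta$. We prove $\delta(p,q)\le t\|pq\|$ by induction on the rank of $\|pq\|$ among visible pairs. Every case refers only to strictly shorter pairs, so the argument includes the base case.

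The bound is immediate if $pq$ is an edge. If $I$ is not clear, Lemma 3 gives a vertex $y\in I$, and we apply induction to $py$ and $yq$. If a step of Euclidean length $s$ has a chain of length at most $1-\eta s$, then $\delta(p,q)\le s+t(1-\eta s)=t$. This leaves the configuration of Lemma 5.

**The $\theta_5$-graph.** The edges $pu$ and $qv$ cross at a point $c$. Each of $|uc|$ and $|cv|$ equals $2\sin36^\circ-1/(2\cos54^\circ)+o(1)<0.33$. The chain from $u$ to $v$ with apex $c$ gives $\delta(p,q)\le3+0.66t\le t$.

**The $Y_6$-graph.** As in the unconstrained setting [2], we take a second step. Here we must first choose where it starts.

Let $\Gamma$ be the subcone in which $u$ was chosen. Let $K$ be the smallest equilateral triangle that is cut from the cone $[0^\circ,60^\circ]$ of $p$ and contains $u$ and $q$. Let $V$ be the set of vertices other than $p$ in $K\cap\Gamma$ that see $p$. They are at distance at least $|pu|=1-o(1)$ from $p$, so each is near $U$ or near $Q$. Among those near $U$, let $u_1$ be closest to the opposite side of $K$. Define $q_1$ in the same way among those near $Q$.

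Any chain with apex $p$ between two vertices of $V$ has all its vertices in $V$. The chains from $u$ to $u_1$ and from $q$ to $q_1$ therefore have diameter $o(1)$ and, being convex, length $o(1)$. Hence
$$\delta(p,u_1)\le2+o(1)\,t,\qquad\delta(q_1,q)\le o(1)\,t.\tag{2}$$
An inner vertex of the chain from $u_1$ to $q_1$ would contradict the choice of $u_1$ or $q_1$. So these two vertices see each other, and the interior of triangle $pu_1q_1$ meets no vertex or constraint.

Either $q_1$ lies in the cone $[240^\circ,300^\circ]$ of $u_1$, or $u_1$ lies in the cone $[120^\circ,180^\circ]$ of $q_1$. Let $a$ be the apex of this cone and let $b$ be the other vertex. The cone is a translate of the angle of $K$ at the corner near $a$. Let $az$ be the step from $a$ towards $b$. If $ab$ is a constraint, we use the subcone on the side of $p$. Then no constraint at $a$ enters the angle $paz$.

If $z$ is near $b$, the chain of this step has length $o(1)$ by Lemma 4. Then (2) gives $\delta(p,q)\le4+o(1)\,t\le t$. We distinguish three cases.

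**Case (a): $z\in K$.** Let $y$ follow $p$ on the chain from $p$ to $z$ with apex $a$. No constraint at $p$ enters the angle $apy$, and $y$ is on the same side of $pa$ as $b$. So $y\in V$. Since $y$ is in triangle $paz$, it is closer than $a$ to the side of $K$ opposite $a$. By the choice of $a$, it follows that $y$ is near $b$. Triangle $paz\subseteq K$ can contain such a point only if $z$ is near $b$.

**Case (b): $z\notin K$ and $a=u_1$.** Then $z$ is below the $x$-axis. Write $u_1=(x_1,y_1)$, so that $x_1\ge y_1/\sqrt3$. Since $q_1$ is above the $x$-axis and in the downward cone of $u_1$,
$$|u_1z|\le|u_1q_1|\le\frac{2y_1}{\sqrt3}\le\frac{x_1+\sqrt3\,y_1}{2}.$$
The right-hand side is the distance from $u_1$ to the line through $p$ with direction $-30^\circ$. So $z$ is not below this line.

The segment $u_1z$ crosses the line $pq$ inside $K$. If it does so beyond $q$, then $z$ is near $Q$. Otherwise $z$ sees an interior point of $pq$, so $z\notin I$. Then $z$ must be below the line through $q$ with direction $30^\circ$. Up to $o(1)$, this line is tangent at $Q$ to the unit circle around $U$. Since $|u_1z|\le1+o(1)$, again $z$ is near $Q$, and hence near $b$.

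**Case (c): $z\notin K$ and $a=q_1$.** If $z$ and $p$ are on opposite sides of the line $ab$, then $az$ leaves $K$ near $b$, so $z$ is near $b$. Otherwise $az$ crosses $pu_1$ at a point $c$. We have $|cz|\le1-\sqrt3/2+o(1)$, and one of $p,u_1$ is within distance $1/2+o(1)$ of $c$. The chain from $z$ to that vertex with apex $c$ has length less than $0.64$. By (2), $\delta(p,q)\le4+(0.64+o(1))\,t\le t$. ∎

## 4 The Constrained Y₄-Graph Has Constant Spanning Ratio

In this section the cones are the four quadrants, and we freely use the symmetries of the square. A nearly vertical step makes almost no progress towards a destination on its right. We pay for such steps with the empty region they leave below.

A visible pair $pq$ is *half-empty* if one of the two triangles into which $pq$ cuts its bounding box is clear for $pq$. A *floor* of $pq$ is a horizontal line, at or below both endpoints, such that the trapezoid vertically between $pq$ and the line is clear for $pq$. A pair with a floor is half-empty. Conversely, after a symmetry, a half-empty pair has a floor and slope in $(-1,1)$.

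For a segment $pq$ of width $X$ whose midpoint is at height $D$ above the floor, we define its *credit* as
$$\kappa(pq)=\min(X,D/4).$$
A *roof* of $pq$ is an $x$-monotone path of visibility edges that lies on or above $pq$, within its $x$-range, such that no vertex lies strictly between the path and $pq$.

**Lemma 7.** *A floor of $pq$ is a floor of every edge of a roof of $pq$. If all these edges have slopes in $(-1,1)$, their total credit is at least the credit of the segment joining the ends of the roof.*

*Proof.* Suppose that a vertex in the trapezoid below a roof edge sees an interior point of that edge. It lies below $pq$, so its line of sight crosses $pq$. This contradicts the definition of a floor of $pq$.

Let $h_0,\dots,h_r$ be the heights of the roof vertices above the floor, and let $X_i\ge|h_i-h_{i-1}|$ be the width of edge $i$. Its credit is $\min(X_i,(h_{i-1}+h_i)/8)$. If every credit equals $X_i$, we are done. Otherwise let $i$ and $j$ be the first and last edges for which it does not. The total credit is at least
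$$\sum_{l<i}X_l+\frac{h_{i-1}+h_j}{8}+\sum_{l>j}X_l\ge\frac{h_0+h_r}{8}.\qquad∎$$

Fix a sufficiently small $\eta>0$, let $m=1-\eta$, and let $t$ be sufficiently large in terms of $\eta$. For a vector whose absolute coordinates, in decreasing order, are $X\ge Y$, define
$$N=tX+\frac{32}{\eta}\max(0,\,Y-mX).$$
For $t\ge64/\eta$, this is the maximum of two norms and hence a norm. It is monotone in the absolute coordinates, and $t\|\cdot\|_\infty\le N\le(t+32)\|\cdot\|_\infty$.

We first consider a step that goes to the empty side of a pair.

**Lemma 8.** *Let $a=(0,0)$ see $b=(X,Y)$, where $0<Y\le\sqrt3X$. Suppose that the lower half of their bounding box is clear for $ab$, and that a step $av$ towards $b$ ends below the line $ab$. Then its chain consists of half-empty pairs and has $N$-length at most $tY$.*

*Proof.* Since the half-box is clear, $v$ lies to the right of it. Let $v^*=(X,y^*)$ be the point on its right side with $|av^*|=|av|$. Lemma 4 applies to $v^*$. Every edge of the chain therefore goes up and to the left. The lower left half of its bounding box lies in the empty polygon of Lemma 2, so the edge is half-empty.

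The segment $vv^*$ has height at most $y^*$ and width at most $|av|-X\le y^*\tan30^\circ\le my^*$. Thus $N(vv^*)+N(v^*b)\le ty^*+t(Y-y^*)$. ∎

**Lemma 9.** *If $pq$ has a floor and slope in $(-1,1)$, then $\delta(p,q)\le N(pq)-30\,\kappa(pq)$.*

*Proof.* We use induction on the rank of $\|pq\|_\infty$, over all orientations and floors. Again, no separate base case is needed. For pairs that are shorter than $pq$ in this norm, the induction hypothesis implies
$$\delta\le N\ \text{ for half-empty pairs},\qquad\delta\le(t+32)\|\cdot\|_1\ \text{ for all visible pairs}.\tag{3}$$
Indeed, repeated use of Lemma 3 replaces a visible pair by a path, monotone in both coordinates, of pairs whose bounding boxes are clear.

Assume that $p=(0,0)$ and $q=(1,Y)$ with $0<Y<1$, and write $\kappa=\kappa(pq)\le1$. We have $N(pq)\ge t$ and $N(pq)-tY\ge(32/\eta)(1-m)=32$. So either of the following bounds suffices:
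$$\delta(p,q)\le tY+2\qquad\text{or}\qquad\delta(p,q)\le t-30.\tag{4}$$
If $Y<m$, let $T$ be the triangle above $pq$ whose other sides have slope $m$ through $p$ and slope $-m$ through $q$. Otherwise let $T=pq$. For every $y\in T$, the path $p,y,q$ has the same length as $pq$, both in $N$ and in $\|\cdot\|_\infty$. Let $pu$ be a step towards $q$. Each case below assumes that the earlier ones do not apply.

**Case (a): $D\ge2$.** The floor is more than $1$ below $p$. Split $pq$ into a monotone path of pairs with clear bounding boxes. Each split produces a roof, so all pairs keep the floor. Consider one pair $ab$, of width $X'$ and height $Y'$, with $b$ above $a$.

If $Y'>\sqrt3X'$, then $\delta(a,b)\le tY'$ by (3). Otherwise, take a step from $b$ towards $a$. It cannot end below the line $ab$, since it would then end in the clear trapezoid. So it ends at $a$, or Lemma 8 applies after a half-turn. In every case $\delta(a,b)\le|ab|+tY'$. Summing gives (4).

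From now on, $\kappa=D/4<1/2$.

**Case (b): $T$ is not clear.** Lemma 3 gives a roof $p,y,q$ with $y\in T$. We apply induction to both edges and add their credits by Lemma 7.

**Case (c): $u=q$, or $u$ is below the line $pq$.** The edge $pq$ or Lemma 8 gives $\delta(p,q)\le|pq|+tY$, which suffices by (4).

**Paying for an upward edge.** We prove a claim that is used in both remaining cases. Let $a$ be one of $p,q$ and let $b$ be the other. Reflect and translate so that $a$ is the origin and $b$ is to its right, and suppose that $ab$ has slope at least $-1/2$. Suppose that Lemma 4 applies to $ab$, to a neighbor $v=s(\cos\beta,\sin\beta)$ of $a$, and to a point $v^*=s(\cos\gamma,\sin\gamma)\in T$. Here $s\le\sqrt2$, $\beta<\pi/2$ and $0\le\gamma\le\min(\beta,\pi/4)$.

*Claim. If $\cos\beta\ge\eta$ or $\gamma\ge3\eta$, the lemma holds for $pq$.*

By Lemma 4, the chain from $v$ to $b$ is a roof. Moreover,
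$$\|av^*\|_\infty-\|vv^*\|_\infty=s\min(\cos\beta,\ \cos\gamma+\sin\gamma-\sin\beta)\ge s(1-\sin\beta)\ge\tfrac s2\cos^2\beta>0,$$
so induction applies to all its edges.

Suppose that $\cos\beta\ge\eta$. Then the chain has $N$-length at most $N(pq)-ts\eta^2/2+32s$. Its edges of slope less than $-1$ form an initial part, for which we use (3). This part stays above $ab$, so it ends at an $x$-coordinate of at most $4s$ and a height of at least $-2s$. By Lemma 7, the other edges have total credit at least $\kappa-4s$. Hence
$$\delta(p,q)\le N(pq)-30\kappa+(153-t\eta^2/2)\,s,$$
which suffices for large $t$.

Suppose instead that $\cos\beta<\eta$ and $\gamma\ge3\eta$. Then $\cos\gamma+\sin\gamma\ge1+2\eta$, so $vv^*$ has slope in $[-m,0]$. It follows that $N(vv^*)\le N(av^*)$, and the chain has $N$-length at most $N(pq)$. All its slopes lie in $(-1,1)$. By Lemma 7, its total credit is at least $\min(0.9,\kappa+s/9)=\kappa+s/9$. The extra credit saves $30s/9$, which pays for the edge $av$. This proves the claim.

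**Case (d): the claim applies to $pu$.** Write $u=s(\cos\beta,\sin\beta)$. The choice $u^*=u'$ works unless $\cos\beta<\eta$ and $pq$ has direction less than $3\eta$. In that event, the choice $u^*=s(\cos3\eta,\sin3\eta)$ works provided that it lies in $T$. It lies in $T$ unless $s\ge1-O(\eta)$.

**Case (e): $q=(1,0)+O(\eta)$ and $u=(0,1)+O(\eta)$.** The vertices after $u$ on the chain from $u$ to $q$ lie in triangle $puq$ and outside the disk of radius $|pu|$ around $p$. They are therefore within $O(\eta)$ of $q$. Let $w$ precede $q$ on this chain. Since $w\notin T$, it is in the northwest cone of $q$. No constraint at $q$ enters the angle $pqw$, so $w$ lies in the lowest subcone of that cone. Let $z$ be the neighbor of $q$ in this subcone.

If $|qz|\le1/2$, the claim applies with $a=q$, $v=z$ and $\gamma=3\eta$. Here $\beta\ge\gamma$ because $z\notin T$. So assume that $|qz|>1/2$. Then $w=u$, and the interior of triangle $puq$ meets no vertex or constraint. Also $|pu|+|qz|<3$, so we may assume that $z\ne u$.

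*First suppose that $z$ is below the line $qu$.* Then $qz$ crosses $pu$ at a point $c$. Up to errors of $O(\eta)$, we have $z=(-\xi,y)$ and $c=(0,y/(1+\xi))$, where $\xi,y\ge0$ and $(1+\xi)^2+y^2\le2$.

- If $y\le2/3$, the path $z,c,p$ has $L_1$-length $\xi+y<0.92$.
- If $y>2/3$, then $\xi\le1/4$, and the path $z,c,u$ has $L_1$-length $1+\xi-y(1-\xi)/(1+\xi)\le0.85$.

The corresponding chain with apex $c$ is no longer than this path. By (3), $\delta(p,q)\le3+0.93(t+32)$, which gives (4).

*Now suppose that $z$ is above the line $qu$.* Then $qu$ is not a constraint. Let $z'$ be the point of $qu$ with $|qz'|=|qz|$. By Lemma 4, the chain between $z$ and $u$ with apex $q$ lies in triangle $zz'u$ and is a roof of $pq$.

If $z$ is at least $\eta$ to the left of $q$, then $\|zz'\|_\infty\le\|qz'\|_\infty-\eta$, because $zz'$ has height at most $0.3|qz|$. Since $\|qu\|_\infty\le1$, we obtain $\delta(p,q)\le3+(t+32)(1-\eta)$, which gives (4).

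Otherwise $qz$ is within angle $O(\eta)$ of vertical. The slopes along the chain increase from $u$ to $z$ and are at most the slope $\tan22.5^\circ+O(\eta)$ of $z'z$. We show that the first edge $uw_1$ has slope at least $-m$. If not, its direction is within $O(\eta)$ of $-45^\circ$. Since $|qw_1|\ge|qz|>1/2$, we have $|uw_1|<1$, and so $|pw_1|<|pu|$. No constraint at $u$ enters the angle $puw_1$. The vertex following $p$ on the chain from $p$ to $w_1$ with apex $u$ then sees $p$, lies in the angle $upq$, and is nearer to $p$ than $u$. This is a contradiction.

All slopes therefore lie in $[-m,m]$, and the chain has $N$-length less than $t$. By Lemma 7, its total credit is at least $\kappa+1/9$. Thus $\delta(p,q)\le3+t-30(\kappa+1/9)\le N(pq)-30\kappa$. ∎

By Lemma 9, inequality (3) holds for every visible pair. Since $\|pq\|_1\le\sqrt2\,|pq|$, we obtain the following theorem.

**Theorem 10.** *The constrained $Y_4$-graph is an $O(1)$-spanner of $\mathit{Vis}(P,S)$.*

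## 5 Lower Bound for the Constrained θ₄-Graph

We rotate the cones so that their bisectors point east, north, west and south. The distance used in each cone is then $\|\cdot\|_\infty$. We build thin structures, called combs, along which travel is expensive. Three small combs are then arranged so that crossing a gap requires travelling about the length of one comb, plus a constant.

### 5.1 Construction

Let $t_j=1+j/3$ and $L_j=t_j+2$. A *comb of level $j$ with $r$ strips* has the constraints $\{i\}\times[0,L_j]$ for $i=0,\dots,r$. We call them *walls* and their endpoints *tips*. A comb of level $0$ has nothing else.

For $j\ge1$, each strip between consecutive walls also contains a *gadget* at its bottom and a mirror image of the gadget at its top. We describe the gadget between the tips $a=(0,0)$ and $b=(1,0)$. For a sufficiently large absolute constant $M$, let
$$t=t_{j-1},\qquad\varepsilon=\frac1{100t},\qquad\sigma=\frac{\varepsilon}{Mt},\qquad h=1-4\varepsilon.$$
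The left, top and right *guides* are the segments
$$\{\varepsilon\}\times[\varepsilon,h-\varepsilon],\qquad[2\varepsilon,1-2\varepsilon]\times\{h\},\qquad\{1-\varepsilon\}\times[\varepsilon,h-\varepsilon].$$
The guides are not constraints. On each guide we place a scaled and rotated copy of the comb of level $j-1$ with $\lceil L_{j-1}/\sigma\rceil$ strips, whose row of bottom tips spans the guide. All constraints of a copy have length at most $\sigma$, and we call them *short*. Each vertex of a copy is within $\sigma$ of its guide, and each point of the guide is within $\sigma$ of a vertex.

The gadget has five *parts*: $a$, $b$ and the three copies. An edge between different parts is a *link*. Every link has length at least $\varepsilon$.

Once all levels are built, we perturb the vertices into general position. All inequalities below have slack, so they hold for any sufficiently small perturbation.

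Define a function $g$ on the guides by
$$g(\varepsilon,y)=\varepsilon+h-y,\qquad g(x,h)=x,\qquad g(1-\varepsilon,y)=1-\varepsilon-h+y,$$
and let $g(a)=1$ and $g(b)=0$. Thus $g$ folds the side guides onto the top guide along diagonal lines. A vertex of a copy receives the value at its projection onto the guide. Let $f$ be $g$ truncated to the interval $[5\varepsilon,1-5\varepsilon]$.

### 5.2 Spanning Ratio

We first show that short constraints have little effect on the choice of a link.

**Lemma 11.** *Let $v$ be a vertex of a gadget, and let $w$ be a neighbor of $v$ in a cone $C$. If $C$ is split by a wall of the strip, assume that $w$ is chosen in the subcone facing the gadget. If $C$ contains a vertex $z$ of one of the three copies, then $\|vw\|_\infty\le\|vz\|_\infty+\sigma$.*

*Proof.* If a short constraint at $v$ lies in $C$, then every subcone of $C$ contains the other endpoint of such a constraint. In that case $\|vw\|_\infty\le\sigma$.

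Otherwise $z$ and $w$ share a subcone. Suppose that the inequality fails. Then $v$ does not see $z$. Let $c$ be the first point at which $vz$ crosses a constraint. This constraint is short, so all of it projects onto the bisector before $w$. It cannot cross $vw$, so it has an endpoint $e$ in the angle $zvw$. The vertex following $v$ on the chain from $v$ to $e$ with apex $c$ sees $v$, lies in this angle, and is nearer than $w$. This is a contradiction. ∎

**Lemma 12.** *For $j\ge1$, no edge joins two bottom tips, and the values of $f$ at the ends of a link differ by $O(\sigma)$.*

*Proof.* Let $w$ be the neighbor chosen by $v$. Suppose that a guide enters the relevant cone of $v$ at a point $z$ and continues inside it. Then the cone contains a vertex within $O(\sigma)$ of $z$, and Lemma 11 gives $\|vw\|_\infty\le\|vz\|_\infty+O(\sigma)$. By symmetry, four cases suffice. We omit errors of $O(\sigma)$ from coordinates.

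**Case (a): $v=a$.** The top guide enters the east cone at $(h,h)$. So the east neighbor has $x$-coordinate at most $h<1-\varepsilon$, and it is neither a tip nor in the right copy. It lies at $(\varepsilon,\varepsilon)$ or at $(h,h)$. The left guide enters the north cone at $(\varepsilon,\varepsilon)$, so the neighbor in the subcone facing the gadget lies there. In each case $f(w)=1-5\varepsilon=f(a)$. The other two cones give no links of this gadget.

**Case (b): $v=(\varepsilon,y)$ is in the left copy and the cone is east.** The top guide enters the cone at $(g(v),h)$, where $2\varepsilon\le g(v)\le h$. So a link cannot reach the right copy or $b$, and it must end at this point.

**Case (c): $v=(x,h)$ is in the top copy, $x\le1/2$, and the cone is south.** The left guide enters the cone $x-\varepsilon$ below $v$, and the right guide enters it $1-\varepsilon-x$ below $v$. A link therefore ends at one of these two entry points. Both have $g=x$.

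**Case (d): $v$ is in the left or top copy and the cone is any other.** Suppose that the cone points along the guide. Then the edge has length $O(\sigma)$ and is not a link, unless $v$ is at the end of the guide. The cones at the ends meet other parts only as follows: from $(\varepsilon,\varepsilon)$ to $a$, between $(\varepsilon,h-\varepsilon)$ and $(2\varepsilon,h)$, and in the mirror images of these. In each case $f$ has the same value at both ends.

Finally, the north cone of a top vertex meets no other part. The west cone of a left vertex can meet only $a$, and only when $v$ is at $(\varepsilon,\varepsilon)$. ∎

**Lemma 13.** *In the constrained $\theta_4$-graph of a comb of level $j$, every path between tips of consecutive walls has length at least $t_j$. Every path between two vertices whose $x$-coordinates differ by $\Delta$ has length at least $t_j(\Delta-3)$.*

*Proof.* We use induction on $j$.

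**Base case:** For $j=0$, both bounds follow from the triangle inequality, up to the arbitrarily small perturbation. This error is absorbed by the slack in the next step.

**Induction step:** An edge cannot cross a wall, and by Lemma 12 it cannot join two bottom tips or two top tips. Every edge is therefore confined to one strip. A path between vertices at horizontal distance $\Delta$ crosses at least $\Delta-3$ entire strips. So it suffices to show that a path crossing one strip, from a tip of its left wall to a tip of its right wall, has length at least $t_j$.

An edge between the bottom and top gadgets has length at least $L_j-2=t_j$. We may thus assume that the path runs from $a$ to $b$ within the bottom gadget. Define
$$\Psi=x/2-tf,$$
where a vertex of a copy again receives the value at its projection onto the guide. Then
$$\Psi(b)-\Psi(a)=\tfrac12+t(1-10\varepsilon)=t+\tfrac25.$$
Along a side guide, the derivative of $\Psi$ is $0$ or $\pm t$. Along the top guide it is $1/2$ or $1/2-t$. So $\Psi$ is $t$-Lipschitz on each guide.

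No constraint from outside a copy meets its bounding box. An edge between two vertices of the copy is therefore also an edge of the constrained $\theta_4$-graph of the copy alone. The strips of the copy have width at most $\sigma/3$. By induction, a subpath within one copy has length at least $|\Delta\Psi|-t\sigma$, where $\Delta\Psi$ is the change of $\Psi$ between its ends.

For a link of length $\ell\ge\varepsilon=Mt\sigma$, Lemma 12 gives
$$|\Delta\Psi|\le\ell/2+O(t\sigma)\le\ell-t\sigma,$$
provided that $M$ is large enough. Each maximal subpath within a copy is followed by a link, so the terms $t\sigma$ cancel. The path has length at least $t+2/5>t_j$. ∎

**Theorem 14.** *There are arbitrarily large instances with $n$ vertices and pairwise disjoint constraints on which the constrained $\theta_4$-graph has spanning ratio $\Omega(\log n/\log\log n)$.*

*Proof.* Take a comb of level $j$ with one strip. Its two bottom tips see each other at distance arbitrarily close to $1$. By Lemma 13, their distance in the graph is at least $1+j/3$.

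A strip of level $i$ contains six copies, each with $\lceil L_{i-1}/\sigma\rceil=O(i^3)$ strips. Hence $n\le(Cj)^{3j}$ for an absolute constant $C$, and $j=\Omega(\log n/\log\log n)$. ∎

Theorem 1 now follows from Theorems 6, 10 and 14, the upper bounds of [6, 9], and the unconstrained lower bounds for at most three cones [12].

## 6 Conclusion

We determined which constrained Yao graphs and θ-graphs are spanners of the visibility graph. Constraints change the answer only for $\theta_4$. In particular, being a spanner without constraints is not a sufficient condition for being one with constraints.

Our upper bounds show that the spanning ratios of the constrained $\theta_5$-, $Y_4$- and $Y_6$-graphs are finite, but the implied constants are large. It would be interesting to know whether these ratios equal their unconstrained counterparts. For the constrained $\theta_4$-graph, the exact growth of the spanning ratio with $n$ remains open.
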